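# Truth and Infeasible Reducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let CT⁻ be compositional truth over Peano arithmetic PA, with no induction for the truth predicate. We exhibit three extensions of CT⁻ whose conservativity over PA is equivalent, respectively, to the 1-consistency of PA, of second-order arithmetic, and of ZF. On Π₁ sentences, the speed-up of each over PA exceeds every provably total function of the corresponding theory. All three are subtheories of the usual inductive truth theory CT. The second just adds to CT⁻ two immediate consequences of the principle that a disjunction is true exactly when some disjunct is. The conservativity of the third follows from an inaccessible cardinal, and ZFC does not prove it unless ZFC is inconsistent.

## 1 Introduction

By the theorem of Kotlarski, Krajewski and Lachlan [12], Tarski's compositional clauses can be added to PA without producing new arithmetical theorems. Enayat, Łełyk and Wcisło [3] showed that the resulting theory CT⁻ is even *feasibly reducible* to PA: truth can be removed from proofs of arithmetical sentences in polynomial time. With the axiom Int of internal induction the speed-up becomes superexponential (Fischer [6]), but cut elimination still gives a primitive recursive reduction (Leigh [14]).

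The line between the conservative and the nonconservative extensions of CT⁻ is known as the *Tarski boundary*. Enayat and Pakhomov [4] proved that it is crossed by disjunctive correctness, DC, which says that a finite disjunction is true iff one of its disjuncts is. The "if" half of DC is conservative [2], and so is the collection scheme Coll for formulae containing the truth predicate [20].

Two general questions lie behind this work. How expensive can it be to eliminate a conservative truth predicate? And how hard can it be to establish that it is conservative? We show that in both respects one reaches the level of set theory. We use three principles, stated precisely in Section 3.

- **Disjunctive extensionality (DE).** The truth value of a finite disjunction depends only on the list of truth values of its disjuncts.
- **Existence of disjunctions (DX).** For finitely many finite lists of sentences there is a list of sentences, one for each, which is true iff the corresponding list has a true member.
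- **Finitely many truth patterns (FT).** For each $n$, every distribution of truth values realized by a list of $n$ sentences is realized by a list below some fixed bound.

We pair three truth theories $U_i$ with three foundational theories $S_i$.

| $i$ | $U_i$ | $S_i$ |
|---|---|---|
| 1 | CT⁻ + DE + Int | PA |
| 2 | CT⁻ + DE + DX | second-order arithmetic Z₂ |
| 3 | CT⁻ + DE + DX + FT + Coll | ZF |

**Theorem 1.** *Let $i\in\{1,2,3\}$.*

1. *$\mathrm{PA}+\mathrm{Con}_{\mathrm{PA}}$ proves the following statements equivalent: $S_i$ is 1-consistent; $U_i$ is conservative over PA; $U_i$ is conservative over PA for $\Pi_1$ sentences.*
2. *For every provably total computable function $f$ of $S_i$, there are $\Pi_1$ sentences $\gamma_n$ which have $U_i$-proofs of length polynomial in $\log n$ and no PA-proofs of length at most $f(n)$.*

Thus the conservativity of $U_1$ is a form of the Paris–Harrington principle [16]. That of $U_2$ is provable in ZFC but not in Z₂. That of $U_3$ is independent of ZFC, provided ZFC is consistent with an inaccessible cardinal. The lower bound in (2) is sharp in the following sense: by (1), proof search gives a reduction which is provably total in PA plus the 1-consistency of $S_i$.

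Very large speed-up in a conservative extension is familiar from higher-order logic; see the discussion in [15, §7]. It is also familiar that comprehension over a cut can be strong [8]. Our theories, however, have a single typed truth predicate and lie inside CT, whose soundness is predicatively provable. We know of no earlier natural conservative extension of CT⁻ that was shown to admit no primitive recursive reduction.

The closest earlier work concerns models in which every disjunction of nonstandard length is true. Cieśliński, Łełyk and Wcisło [2] constructed such models, and they satisfy DE. Abdul-Quader and Łełyk [1], building on work of Schmerl and Smith, showed that the standard cut is strong in them. Our lower bounds begin with a version of this fact which is provable from the single axiom DE. Our upper bounds combine the finite step of the Enayat–Visser construction [5] with countable saturation. They also use two ideas from Wcisło's papers: coding sets by quantifier pathologies [19], and, following Kaye, obtaining collection from the order type of the model [20].

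Section 2 supplies the arithmetical machinery, and Section 3 defines the theories. Theorem 1 is proved in Section 4. Section 5 lists open questions, and the Appendix contains a soundness argument postponed from Section 4.

## 2 Setting the stage: cuts and hard sentences

### 2.1 Conventions and standard facts

Arithmetical formulae are built from equations by $\neg,\vee,\exists$. Numerals $\underline n$ are binary. We write $\top$ for $0=0$ and $\bot$ for $0=S0$. The code of a sequence is at least its length, and the code of a syntactic object exceeds those of its proper parts. The length $|p|$ of a proof is the binary length of its code. "Definable" allows parameters.

A *cut* is a nonempty initial segment closed under successor, possibly the whole model. A theory is *1-consistent* if all its $\Sigma_1$ theorems are true. As in [3], a *full model* is a model given with its elementary diagram. We use the following facts.

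- **(F1)** For each arithmetical definition of a theory, PA proves that if the theory is consistent, then it has a definable full model [3, §2.2].
- **(F2)** Every model of PA has a proper elementary end extension (MacDowell–Specker; see [10]).
- **(F3)** ACA₀ is conservative over PA, and it proves the completeness and cut-elimination theorems [17].
- **(F4)** Let ZF⁻ be ZF without Power Set, formulated with Collection. Then ZF⁻ + V=L has the same arithmetical theorems as Z₂ ([17, Ch. VII]; see also [9]), and ZF + V=L has the same as ZF. Both facts are given by explicit interpretations and are provable in PA.

### 2.2 From cuts to speed-up

**Definition 2.** Let $U$ and $S$ be recursively axiomatized theories containing PA. We say that $U$ *captures* $S$ if there is a formula $K(x)$ for which PA verifies the following.

- $U$ proves that $K$ is a cut closed under $+$, $\times$ and $2^x$.
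- For each arithmetical theorem $\psi$ of $S+\mathrm{Con}_{\mathrm{PA}}$, the theory $U$ proves $\mathrm{Con}_{\mathrm{PA}}\vee\psi^K$, where $\psi^K$ is the relativization of $\psi$ to $K$.

The disjunct $\mathrm{Con}_{\mathrm{PA}}$ is what allows a weak theory to capture a strong one. A Rosser argument shows that it does no harm.

**Lemma 3.** *Suppose that $U$ captures $S$. Then Theorem 1(2) holds for $U$ and $S$. Moreover, $\mathrm{PA}+\mathrm{Con}_{\mathrm{PA}}$ proves that if $U$ is $\Pi_1$-conservative over PA, then $S$ is 1-consistent.*

*Proof.* Let $S\vdash\forall x\exists y\,\delta(x,y)$ with $\delta\in\Delta_0$. By diagonalization, take a $\Pi_1$ formula $\gamma(x)$ equivalent in elementary arithmetic to
$$\forall p\,\bigl(\mathrm{Proof}_{\mathrm{PA}}(p,\gamma(\underline x))\to\exists y<|p|\ \delta(x,y)\bigr).$$
If $\gamma(n)$ fails, then PA proves $\gamma(\underline n)$, and it also proves $\neg\gamma(\underline n)$ by $\Sigma_1$-completeness. Hence
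$$\mathrm{PA}\vdash\mathrm{Con}_{\mathrm{PA}}\to\forall x\,\gamma(x).\tag{1}$$

We claim that $U\vdash\forall x\in K\ \gamma(x)$. Work in $U$ and fix $x\in K$. If $\mathrm{Con}_{\mathrm{PA}}$ holds, use (1). Otherwise $K$ satisfies both $\gamma(x)$ and $\exists y\,\delta(x,y)$. The first statement handles proofs $p\in K$. The second handles proofs $p\notin K$, since for these $|p|\notin K$. This proves the claim.

By closure under $+$ and $\times$, the sentence $K(\underline n)$ has a $U$-proof of length polynomial in $\log n$. So does $\gamma_n:=\gamma(\underline n)$. By (1), $\gamma_n$ is true, so each of its PA-proofs is longer than the least $y$ with $\delta(n,y)$. For Theorem 1(2), let $\delta(x,y)$ say that $y$ bounds a computation of $f(x)$ and its output.

For the last assertion, argue in $\mathrm{PA}+\mathrm{Con}_{\mathrm{PA}}$; the preceding argument is uniform in $\delta$. If $S\vdash\exists y\,\delta(y)$, treat $x$ as a dummy variable. Then $U\vdash\gamma_0$, so conservativity gives a PA-proof of $\gamma_0$. Since $\gamma_0$ is true, $\delta$ has a witness. ∎

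## 3 Dramatis personæ: weak forms of disjunctive correctness

**Definition 4.** CT⁻ extends PA by a predicate $T$, which holds only of arithmetical sentences, and by the following axioms, quantified over codes:

- $T(s=t)$ iff the closed terms $s,t$ have the same value;
- $T\neg\phi\leftrightarrow\neg T\phi$;
- $T(\phi\vee\psi)\leftrightarrow T\phi\vee T\psi$;
- $T\exists v\,\phi\leftrightarrow\exists x\,T\phi(\underline x)$;
- (regularity) $T\phi(\bar s)\leftrightarrow T\phi(\bar t)$, whenever $\bar s,\bar t$ are sequences of closed terms with the same values.

CT adds full induction in the extended language, and CT₀ adds $\Delta_0$-induction in that language.

Disjunctions are grouped to the left, so that $\bigvee_{i\le n+1}\phi_i=(\bigvee_{i\le n}\phi_i)\vee\phi_{n+1}$. The *pattern* of a coded sequence $s=(\phi_i)_{i<n}$ of sentences is the set $\|s\|=\{i<n:T\phi_i\}$.

**Definition 5.** In the first three axioms, sequences and matrices are coded and consist of sentences.

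- **DE.** If $s,t$ have the same nonzero length and $\|s\|=\|t\|$, then $T\bigvee s\leftrightarrow T\bigvee t$.
- **DX.** For each matrix $(\phi_{ij})_{i<m,\,j<n}$ there is a sequence $(\psi_i)_{i<m}$ such that $T\psi_i\leftrightarrow\exists j<n\ T\phi_{ij}$ for all $i<m$.
- **FT.** For each $n$ there is $b$ such that, for every sequence $s$ of length $n$, some sequence $t<b$ of length $n$ has $\|t\|=\|s\|$.
- **Int.** For each coded formula $\phi(v)$, induction holds for $\{x:T\phi(\underline x)\}$.
- **Coll.** The scheme $\forall x<a\,\exists y\,\Phi\to\exists b\,\forall x<a\,\exists y<b\,\Phi$, where $\Phi$ may contain $T$ and parameters.

DE and DX follow at once from DC, which CT₀ proves. CT₀ also proves that patterns are coded sets, which gives FT and Int. Thus $U_1$ and $U_2$ are finite extensions of PA contained in CT₀, and $U_3$ is contained in CT.

It matters that DX only asserts existence. If the $\psi_i$ were obtained from the rows by one arithmetically definable operation, we would get all of CT₀, by the result on outer disjunctions in [2].

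## 4 The main act: the cost of eliminating truth

Subsections 4.1–4.3 show that $U_i$ captures $S_i$. In them we work in an arbitrary model $(M,T)$ of CT⁻ + DE, and "true" refers to $T$. Subsections 4.4–4.7 prove the conservativity results.

### 4.1 A cut that sentences can describe

Let $\phi^{(n)}$ be the disjunction of $\phi$ followed by $n$ copies of $\bot$. Put
$$K=\{n:\neg T\bot^{(n)}\}.$$

**Lemma 6.** *$K$ is a cut. If $n\in K$ and $\phi_0,\dots,\phi_n$ are all false, then so is their disjunction.*

*Proof.* By DE, the truth value of $\phi^{(n)}$ is obtained from that of $\phi$ by a map $h_n:\{0,1\}\to\{0,1\}$. We have $h_0=h_1=\mathrm{id}$ and $h_{m+n}=h_m\circ h_n$. Hence $K=\{n:h_n(0)=0\}$ contains $0$ and is closed under successor.

Each $h_m$ is the square of $h_{\lfloor m/2\rfloor}$, so it is the identity or a constant. If $m\notin K$, it is therefore the constant $1$. Then so is $h_n=h_m\circ h_{n-m}$ for every $n\ge m$. Thus $K$ is an initial segment. The last assertion follows from DE by comparison with $\bot^{(n)}$. ∎

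The next proof is the Yablo-style argument of [2], restricted to $K$.

**Lemma 7.** *Let $n\in K$ and let $\phi_0,\dots,\phi_n$ be a coded sequence of sentences.*

*(a) If $T\phi_0$, and $T\phi_j\to T\phi_{j+1}$ for all $j<n$, then $T\phi_n$.*

*(b) $\bigvee_{j\le n}\phi_j$ is true iff some $\phi_j$ is true.*

*(c) If some $\phi_j$ is true, there is a least such $j$.*

*Proof.* (a) By recursion in $M$, define
$$\psi_0=\phi_0,\qquad \delta_j=\bigvee_{i\le j}\neg\psi_i,\qquad \psi_{j+1}=\phi_{j+1}\vee\delta_j.$$
If $\delta_j$ is false, then $\phi_j$ is true. This is clear for $j=0$. For $j>0$, the falsity of $\delta_j$ makes $\psi_j$ true and $\delta_{j-1}$ false, so $\phi_j$ is true.

It follows that each $\psi_{j+1}$ is true: either $\delta_j$ is true, or $\phi_j$ and hence $\phi_{j+1}$ is true. Also $\psi_0$ is true. By Lemma 6, $\delta_n$ is false, so $\phi_n$ is true.

(b) One direction is Lemma 6. For the other, apply (a) to the partial disjunctions, starting at a true disjunct.

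(c) Suppose that $\phi_0$ is false. By (b), the whole disjunction is true. By (a), applied to the negated partial disjunctions, there is $j$ with $\bigvee_{i\le j}\phi_i$ false and $\bigvee_{i\le j+1}\phi_i$ true. By (b), the least index of a true sentence is $j+1$. ∎

**Lemma 8.** *If Int holds, then $K$ contains no PA-proof of $\bot$.*

The proof is in the Appendix. If $K=M$, then Lemma 7(a) gives Int. Consequently
$$K=M\ \Longrightarrow\ M\models\mathrm{Con}_{\mathrm{PA}}.\tag{2}$$

Call $R\subseteq M^k$ *representable* if for each $a$ there is a coded array of sentences $(\phi_{\bar x})_{\bar x<a}$ with $R(\bar x)\leftrightarrow T\phi_{\bar x}$ for all $\bar x<a$.

**Lemma 9.**

*(a) Arithmetically definable relations are representable, as is $T(g(\bar x))$ for any arithmetically definable function $g$. Representable relations are closed under Boolean operations. In particular, $g(\bar x)\in K$ is representable.*

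*(b) Under DX, they are closed under the quantifier $\exists y<b$, for each $b\in M$.*

*(c) Under DX and Coll, every relation definable in $(M,T)$ is representable.*

*Proof.* For an arithmetical relation, use an array of $\top$'s and $\bot$'s. For $T(g(\bar x))$, use $g(\bar x)$ if it is a sentence and $\bot$ otherwise. Boolean operations are performed entrywise. Part (b) restates DX.

For (c), use induction on the defining formula. Given $a$, Coll provides $b$ such that $\exists y\,\Phi(\bar x,y)\leftrightarrow\exists y<b\,\Phi(\bar x,y)$ for all $\bar x<a$. Then (b) applies. ∎

By Lemma 7(a), representable sets obey induction on $K$. Apply this in turn to $m+x\in K$, to $m\cdot x\in K$ (where $m\in K$), and to $2^x\in K$. We find that *$K$ is closed under $+$, $\times$ and $2^x$.*

### 4.2 Second-order arithmetic on the cut

Until the end of the proof of Proposition 12, assume that $K\ne M$ and fix $c\notin K$. Let $\mathcal C$ consist of the sets $\{i\in K:i\in x\}$ for $x\in M$, where $i\in x$ refers to binary expansions.

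The next lemma uses Lachlan's argument [13]. For the standard cut, its conclusion is due to Smith [18]; see also [1] and the exposition in [11]. Those proofs appeal to the well-foundedness of $\omega$. We replace that appeal by an induction along a single sequence of sentences.

**Lemma 10.** *If $R\subseteq M$ is representable, then $R\cap K\in\mathcal C$.*

*Proof.* Let $(\phi_i)_{i\le c}$ represent $R$ up to $c$. For $n<c$ put
$$\beta_n(v)=\neg\bigvee_{i\le n}\neg(\underline i\in v\leftrightarrow\phi_i).$$
Call $x$ a *solution* of a formula $\alpha(v)$ if $T\alpha(\underline x)$. For $n\in K$, Lemma 7(b) shows that the solutions of $\beta_n$ are exactly the $x$ which agree with $R$ on $[0,n]$. Changing at most one bit turns a solution of $\beta_n$ into a solution of $\beta_{n+1}$. So Lemma 7(a), applied to the sentences $\exists v\,\beta_n$, shows that $\beta_n$ has solutions for every $n\in K$.

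For a formula $\alpha(v)$, let $G_n(\alpha)$ be the sentence $\exists v\,\alpha\wedge\forall v(\alpha\to\beta_n)$. In $M$, define formulae $\alpha_j(v)$ for $j\le c$ as follows. Let $\alpha_0$ be $v=v$. Let $\alpha_{j+1}=\theta^j_0$, where $\theta^j_c$ is $v=v$ and, for $n<c$,
$$\theta^j_n=\bigl(G_n(\alpha_j)\wedge\theta^j_{n+1}\bigr)\vee\bigl(\neg G_n(\alpha_j)\wedge\beta_n\bigr).$$

Suppose that no $x$ agrees with $R$ on all of $K$. Then for each $j\le c$, some $G_n(\alpha_j)$ with $n\in K$ is false. By Lemma 7(c) there is a least such $n$, which we call $r(j)$.

Fix $j<c$ and $x\in M$. For $n<r(j)$, the sentences $\theta^j_n(\underline x)$ and $\theta^j_{n+1}(\underline x)$ have the same truth value. Lemma 7(a), applied to $\theta^j_0(\underline x)\leftrightarrow\theta^j_n(\underline x)$ for $n\le r(j)$, shows that $\alpha_{j+1}$ has the same solutions as $\beta_{r(j)}$. Therefore
$$r(j+1)>r(j)\qquad(j<c).\tag{3}$$

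Put $m=r(c)$, so that $m\in K$ and $m<c$. Consider the coded sequence of sentences $G_i(\alpha_{c-m+i})$ for $i\le m$. Its $i$-th member is true iff $r(c-m+i)>i$. By (3), its first member is true, and the truth of each member implies that of the next. Lemma 7(a) now gives $r(c)>m$, a contradiction. ∎

**Proposition 11.** *$(K,\mathcal C)\models\mathrm{ACA}_0$. If DX holds, then $(K,\mathcal C)\models\mathrm Z_2$.*

*Proof.* Each nonempty member of $\mathcal C$ has a least element, because it is coded in $M$. It remains to check comprehension.

For arithmetical formulae we use induction on the formula, coding tuples by numbers. Atomic formulae and Boolean operations are handled in $M$. Suppose that $z$ codes on $K$ the relation $\psi(\bar x,y)$. Let $w(\bar x)$ be the least $y<c$ with $\langle\bar x,y\rangle\in z$, or $c$ if there is none. For $\bar x\in K$,
$$(K,\mathcal C)\models\exists y\,\psi(\bar x,y)\iff w(\bar x)\in K.$$
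The right-hand side is representable, so Lemma 10 applies.

Now assume DX. Every member of $\mathcal C$ has a code below $2^c$. Given a second-order formula, let its set quantifiers range over these codes, and replace its number quantifiers by $\exists y<c\,(y\in K\wedge\cdots)$. The resulting relation is representable by Lemma 9(a) and (b). Lemma 10 gives comprehension. ∎

### 4.3 Set theory from sequences of sentences

**Proposition 12.** *If DX, FT and Coll hold, then $(M,T)$ interprets a model of ZF whose natural numbers are definably isomorphic to $K$.*

*Proof.* Write $u\mathrel\varepsilon x$ if $x$ is a sequence of sentences and $u\in\|x\|$. This implies $u<x$. By Lemma 9(c), every bounded definable set is a pattern. We can therefore quantify over bounded definable sets and relations in a first-order way. We take the extensional quotient of the well-founded part of $\varepsilon$, a standard device (compare [7]).

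Call a pattern *bad* if each of its members has an $\varepsilon$-predecessor in it. Let $W$ be the set of elements lying in no bad pattern. Then $x\in W$ iff all $\varepsilon$-predecessors of $x$ are in $W$. Indeed, a bad pattern containing $x$ contains a predecessor of $x$, and $x$ can be adjoined to any bad pattern containing one of its predecessors. Every nonempty definable $Y\subseteq W$ has an $\varepsilon$-minimal member, since otherwise $Y\cap[0,x]$ would be bad for any $x\in Y$.

A relation $B$ is a *bisimulation* if $xBy$ implies
$$\forall u\mathrel\varepsilon x\ \exists v\mathrel\varepsilon y\ \,uBv\quad\text{and}\quad\forall v\mathrel\varepsilon y\ \exists u\mathrel\varepsilon x\ \,uBv.\tag{4}$$
Let $\approx$ be the union of all bounded definable bisimulations. It is an equivalence relation and a bisimulation. Conversely, if (4) holds with $\approx$ for $B$, then $x\approx y$: adjoin $(x,y)$ to the restriction of $\approx$ to $[0,\max(x,y)]$.

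Let $V=W/{\approx}$, with $[u]\in[x]$ iff $u\approx u'$ for some $u'\mathrel\varepsilon x$. The last two paragraphs give Extensionality and Foundation. They also give:

$(*)$ *For every bounded definable $X\subseteq W$, some set of $V$ has exactly the elements $[u]$ with $u\in X$.*

Pairing, Union and Separation follow directly from $(*)$. For Collection over $[x]$, use Coll to find $b$ bounding a witness for each $u\mathrel\varepsilon x$, and apply $(*)$ to $W\cap[0,b)$.

For Power Set, apply FT with $n=x$ to obtain $b$. If $z\subseteq[x]$ in $V$, then $\{u\mathrel\varepsilon x:[u]\in z\}$ equals $\|t\|$ for some $t<b$. Then $t\in W$ and $z=[t]$. So $(*)$, applied to $W\cap[0,b)$, gives a set containing every subset of $[x]$.

For Infinity, define an increasing sequence by recursion in $M$. Let $e_0$ code the empty sequence. Let $e_n$ be the least code of a sequence of $\top$'s and $\bot$'s with $\top$ exactly at the positions $e_0,\dots,e_{n-1}$. By Lemmas 9(c) and 7(a), all definable sets obey induction on $K$. Hence for $n\in K$ we have $e_n\in W$, with
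$$[e_0]=\varnothing,\qquad[e_{n+1}]=[e_n]\cup\{[e_n]\}.$$
The set $\{e_n:n\in K\}$ is bounded by $e_c$, so by $(*)$ it yields an inductive set of $V$. By induction on $K$, this is the least inductive set.

Finally, $n\mapsto[e_n]$ is injective by Foundation. It preserves zero and successor, and so it preserves $+$ and $\times$ by induction on $K$. ∎

**Corollary 13.** *$U_i$ captures $S_i$ for $i=1,2,3$.*

*Proof.* If $\mathrm{Con}_{\mathrm{PA}}$ fails in $M$, then $K\neq M$ by (2). By Propositions 11 and 12, $K$ satisfies the arithmetical theorems of $S_i$. These include $\mathrm{Con}_{\mathrm{PA}}$ when $i=2,3$, and Lemma 8 supplies it when $i=1$.

All the arguments above are first-order arguments in $U_i$. The schemes were treated by explicit recursions on formulae, so PA verifies that the required derivations exist. ∎

### 4.4 Valuations on shapes

The other half of Theorem 1 rests on the following proposition.

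**Proposition 14.** *For $i=1,2,3$, PA proves that for every arithmetical sentence $\phi$,*
$$U_i+\mathrm{Int}\vdash\phi\ \Longrightarrow\ S_i\vdash\mathrm{Pr}_{\mathrm{PA}}(\phi).$$

By (F3) we may argue in ACA₀. Suppose that $S_i\nvdash\mathrm{Pr}_{\mathrm{PA}}(\phi)$. By (F4) and completeness, there is a countable full model $\mathfrak A$ of $\mathrm{Con}_{\mathrm{PA}+\neg\phi}$ which satisfies PA, or ZF⁻ + V=L, or ZF + V=L, according as $i=1,2,3$. From $\mathfrak A$ we shall build a model of $U_i+\mathrm{Int}+\neg\phi$.

**Convention.** From now on, "finite", "countable" and "standard" are meant in the sense of $\mathfrak A$. Steps performed outside $\mathfrak A$ are called *external*.

Let $M$ be a model of PA definable in $\mathfrak A$. The *shape* of a formula is obtained by replacing each equation by a symbol $*$ and erasing the variable after each $\exists$. Substituting terms does not change the shape. A collection of shapes is *closed* if it contains the immediate subshapes of its members.

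For sentences, write $\psi\sim\chi$ if they become identical when each maximal closed subterm is replaced by the numeral of its value. Exchanging closed terms of equal value preserves the $\sim$-class. In particular, $\exists v\,\psi\sim\exists v\,\chi$ implies $\psi(\underline x)\sim\chi(\underline x)$.

We shall attach to each shape $\sigma$ a set $X_\sigma$ of sentences. Given the sets attached to the immediate subshapes, Tarski's clauses determine the following sets of sentences of the indicated shapes:
$$\begin{aligned}
\Gamma_*&=\{s=t: s,t\text{ have equal values}\},&
\Gamma_{\sigma\vee\tau}&=\{\psi\vee\chi:\psi\in X_\sigma\text{ or }\chi\in X_\tau\},\\
\Gamma_{\neg\sigma}&=\{\neg\psi:\psi\notin X_\sigma\},&
\Gamma_{\exists\sigma}&=\{\exists v\,\psi:\psi(\underline x)\in X_\sigma\text{ for some }x\}.
\end{aligned}$$
These operations preserve closure under $\sim$.

A *switch function* $e$ assigns $0$ or $1$ to shapes that do not begin with $\exists$. Two kinds of shapes are *frozen*, and each has a *prescribed set*.

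1. The shapes $(\cdots(\tau_0\vee\tau_1)\vee\cdots)\vee\tau_k$ with $k$ nonstandard. The prescribed set consists of all sentences of that shape.
2. The shapes $\exists^k\tau$ with $k$ nonstandard, where $\tau$ does not begin with $\exists$. The prescribed set consists of all sentences of that shape if $e(\tau)=1$, and is empty otherwise.

**Definition 15.** The *requirement for $\sigma$* says that $X_\sigma$ is a $\sim$-closed set of sentences of shape $\sigma$, that $X_\sigma=\Gamma_\sigma$, and that $X_\sigma$ is the prescribed set if $\sigma$ is frozen. A *valuation* on a closed collection $C$ is a family $(X_\sigma)_{\sigma\in C}$ meeting all its requirements.

**Lemma 16.** *Given a valuation on $C$ and a finite set $F$ of shapes, the requirements for $F$ can be met without changing the given sets. Each new set is first-order definable in $M$ from finitely many given sets.*

*Proof.* Go through the members of $F$ and their immediate subshapes in increasing order, skipping those in $C$. Give a frozen shape its prescribed set. Give any other shape $\sigma$ the set $\Gamma_\sigma$ if $\sigma\in F$, and the empty set otherwise.

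We need only check that $X_\sigma=\Gamma_\sigma$ for frozen $\sigma\in F$. If $\sigma$ is of the first kind, so is its left subshape, and both sides consist of all sentences of shape $\sigma$. If $\sigma=\exists^k\tau$, its subshape $\exists^{k-1}\tau$ is frozen with the same switch. ∎

**Observation 17.** Suppose that all shapes have received sets meeting their requirements, and let $T=\bigcup_\sigma X_\sigma$. Then CT⁻ holds, with regularity coming from $\sim$-closure. Int holds if each $(M,X_\sigma)$ satisfies induction.

Disjunctions of nonstandard length are all true, so DE holds for them. A disjunction of standard length is true iff some disjunct is, by induction in $\mathfrak A$, provided its shape lies in the domain of an $\mathfrak A$-definable part of the valuation. This proviso holds in each construction below, so each of them yields DE.

### 4.5 A model of $U_1$

We run the chain construction of [5] and [2], carrying out each step inside $\mathfrak A$. Take $e=0$. By (F1), let $M_0$ be an $\mathfrak A$-definable full model of $\mathrm{PA}+\neg\phi$.

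Suppose that $M_n$ is an $\mathfrak A$-definable full model which satisfies induction in its whole language. Suppose also that its extra predicates form a valuation on the shapes of $M_{n-1}$, there being none when $n=0$. Add a predicate $X_\sigma$ for each remaining shape of $M_n$. Consider the $\mathfrak A$-definable theory consisting of:

- the elementary diagram of $M_n$;
- the requirements for all shapes of $M_n$;
- induction in the enlarged language.

By Lemma 16, applied inside $\mathfrak A$, each finite part of this theory holds in $M_n$ when the new predicates are suitably defined. The induction axioms hold because these predicates are definable. So $\mathfrak A$ regards the theory as consistent, and (F1) gives a definable full model $M_{n+1}$ of it.

Let $M$ be the external union of this elementary chain. Frozenness is the same in all the models containing a given shape, and each requirement persists once it is met. By Observation 17 we obtain a model of $U_1+\neg\phi$.

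### 4.6 Models of $U_2$ and $U_3$

Work in $\mathfrak A\models\mathrm{ZF}^-+V{=}L$, making all choices by the well-order $<_L$. Recursion along $<_L$ defines a nonprincipal ultrafilter $\mathcal U$ on $\omega$, possibly a proper class. Namely, a subset of $\omega$ is put into $\mathcal U$ if it has infinite intersection with every finite intersection of sets put in earlier.

For $i=2$, let $N$ be a countable model of $\mathrm{PA}+\neg\phi$. For $i=3$, start from such a model and use (F2) to form a continuous chain $(N_\alpha)_{\alpha\in\mathrm{Ord}}$ of proper elementary end extensions. Let $N$ be its union. Satisfaction in $N$ is definable in both cases.

Let $M=N^\omega/\mathcal U$, using least representatives. An *internal set* is an ultraproduct of definable subsets of $N$, given by a sequence of definitions. By Łoś's theorem, $M\models\mathrm{PA}+\neg\phi$, and the internal sets satisfy induction and are closed under first-order definitions.

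**Lemma 18.** *Let $C\subseteq C'$ be definable closed classes of shapes, with a definable switch function on $C'$. Every definable valuation on $C$ by internal sets extends to such a valuation on $C'$.*

*Proof.* Treat the members $\sigma$ of $C'$ in the order $<_L$. Let $D$ be the set of shapes which are reachable from $\sigma$ by finitely many passages to an immediate subshape and which have no value yet. This set is countable. By Lemma 16, any finitely many of its requirements can be met by internal sets.

Countable saturation lets us meet them all. In detail, enumerate the requirements, and for each $n$ choose a solution of the first $n$. At coordinate $k$, use the solution with the largest index $n\le k$ whose $k$-th components meet the $k$-th components of those $n$ requirements in $N$. By Łoś's theorem, the resulting internal sets meet every requirement.

After this step the domain is again closed. At limit stages take unions. At each stage only a set of new values has been added, so the recursion is available in ZF⁻ + V=L. ∎

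The switches allow us to prescribe the truth values of a definable family of sentences. Fix a nonstandard $d\in M$. For $x\in M$, let $\tau_x$ be the shape $\neg^x*$, with $x$ negations, and let
$$\eta_x=(\exists v_0)^d\,\neg^x(0=0).$$
The map $x\mapsto\eta_x$ is definable in $M$, and $\tau_x\ge x$. Every valuation on all shapes gives
$$T\eta_x\iff e(\tau_x)=1.\tag{5}$$

**The case $i=3$.** Every function $\omega\to N$ takes its values in some $N_\alpha$. By Power Set, each proper initial segment of $M$ is therefore a set. By Replacement, each subset of $M$ is bounded.

Using $<_L$, enumerate all subsets of $M$ as $(Y_p)_{p\in M}$. Put $e(\tau_{\langle p,j\rangle})=1$ iff $j\in Y_p$, and let $e$ be $0$ elsewhere. Lemma 18 gives a definable valuation on all shapes. The resulting $T$ is definable in $\mathfrak A$ and satisfies CT⁻ + DE + Int.

By (5), any subset $Y_p$ of $[0,m)$ is the pattern of the coded sequence $(\eta_{\langle p,j\rangle})_{j<m}$. So DX follows from Separation. For FT, the subsets of $[0,n)$ form a set. Choosing a representing sequence for each gives a subset of $M$, which is bounded. In the same way, Coll follows by choosing one witness for each $x<a$. Thus $(M,T)\models U_3+\mathrm{Int}+\neg\phi$.

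**The case $i=2$.** Now bounded parts of $M$ may be proper classes, and we set the switches in stages. Enumerate $M$ externally. By external recursion we choose a cofinal sequence $0=a_0<a_1<\cdots$ in $M$. At stage $n$ we have an $\mathfrak A$-definable switch function and an $\mathfrak A$-definable valuation by internal sets, both on the shapes below $a_n$.

Call a matrix of sentences *ready* at stage $n$ if its code and the shapes of its entries are below $a_n$. For each ready matrix, with code $m$, and each of its rows $j$, put
$$e(\tau_{\langle a_n,m,j\rangle})=1\iff\text{row }j\text{ has an entry true in the present valuation}.$$
These shapes are at least $a_n$, so their switches have not been set before. They are also bounded in $M$. Choose $a_{n+1}$ above them, above $a_n$, and above the $n$-th element of $M$. Set the remaining switches below $a_{n+1}$ to $0$. All of this is definable in $\mathfrak A$, so Lemma 18 extends the valuation to the shapes below $a_{n+1}$.

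The external union satisfies CT⁻ + DE + Int by Observation 17. Every matrix $m$ is ready at some stage $n$. By (5), the coded sequence $(\eta_{\langle a_n,m,j\rangle})_j$ then witnesses DX for it. Thus $(M,T)\models U_2+\mathrm{Int}+\neg\phi$.

### 4.7 Completing the proof

*Proof of Proposition 14.* It remains to check that the constructions yield consistency within ACA₀.

Fact (F1), Łoś's theorem and Lemma 18 are theorem schemes, whose instances are produced primitive recursively from the definitions involved. Each external step selects finitely many formulae and parameters of $\mathfrak A$. The external recursions are therefore arithmetical in the elementary diagram of $\mathfrak A$. So $(M,T)$ exists, and $M$ has a full satisfaction relation for arithmetical formulae.

For $i=3$, the structure $(M,T)$ is definable in $\mathfrak A$. It is thus a full model, and consistency follows.

For $i=1,2$, the theory $U_i+\mathrm{Int}$ is PA plus finitely many fixed sentences, counting the equality axiom for $T$. We argue as in [3, §2.5]. A cut-free refutation of $U_i+\mathrm{Int}+\neg\phi$ would contain only arithmetical formulae and instances of subformulae of those fixed sentences. Satisfaction in $(M,T)$ for all such formulae is arithmetically definable. Induction along the refutation shows that it cannot exist. ∎

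*Proof of Theorem 1.* By Proposition 14, the 1-consistency of $S_i$ implies that $U_i$ is conservative over PA, and hence $\Pi_1$-conservative. The remaining implication and part (2) follow from Corollary 13 and Lemma 3. ∎

**Remark 19.** Proposition 14 shows that Theorem 1 is unchanged if Int is added to $U_2$ or $U_3$.

It is also unchanged if DE is removed from $U_3$. In that case, define $K$ as the set of $n$ such that Lemma 7(a) holds for all sequences of length at most $n+1$. This is a cut. The second assertion of Lemma 6 follows by induction on negated partial disjunctions. The relations $g(\bar x)\in K$ are representable by Lemma 9(c), whose proof does not use DE. The rest of Subsections 4.1–4.3 then applies as written.

## 5 Open questions

**Question A.** Is there a natural *single* consequence of CT₀ whose conservativity over PA, when added to CT⁻, is independent of ZFC? Do Ramsey-type principles for patterns lead to large cardinals?

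**Question B.** What is the exact speed-up of CT⁻ + DE over PA? Is CT⁻ + DX feasibly reducible to PA?

## 6 Appendix: soundness on the cut

*Proof of Lemma 8.* We use a Hilbert calculus with finitely many propositional schemes, the equality axioms, the scheme $\phi[t/v]\to\exists v\,\phi$, modus ponens, and the usual rule for $\exists$. Induction axioms may have free parameters.

Regard each $\alpha\in M$ as an assignment, with default value $0$. Let $\phi[\alpha]$ be the result of substituting the corresponding numerals for the free variables of $\phi$. Call $\phi$ *valid* if $T\phi[\alpha]$ for all $\alpha$.

All axioms are valid. For the propositional axioms, the equality axioms and the axioms of Robinson arithmetic, this takes a fixed number of compositional steps. For the quantifier scheme it also takes regularity. For the induction axioms it takes Int and regularity. The rules preserve validity, and $\bot$ is not valid.

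By Lemma 7(c), it is enough to give an arithmetically definable map $\phi\mapsto\phi^\forall$ into sentences such that a formula $\phi\in K$ is valid iff $T\phi^\forall$. A proof of $\bot$ in $K$ would then have a first invalid line, which is impossible.

Let $v_1,\dots,v_k$ be the free variables of $\phi$, and let $u$ be fresh. Put
$$\phi^\forall=\forall u\,\exists v_1\bigl(A_1\wedge\exists v_2(A_2\wedge\cdots\exists v_k(A_k\wedge\phi)\cdots)\bigr).$$
Here $A_j(u,v_j)$ says that $v_j$ is the value which the assignment $u$ gives to that variable. We choose it of fixed depth and with fresh bound variables, so $T$ evaluates its numerical instances correctly.

Fix $\alpha$. Obtain $\chi_j$ from $\phi^\forall$ by deleting $\forall u$ and the first $j$ quantifiers together with their guards, and substituting the numerals of $\alpha,\alpha(v_1),\dots,\alpha(v_j)$. Then $\chi_j$ and $\chi_{j+1}$ have the same truth value, and $\chi_k=\phi[\alpha]$. If $\phi\in K$, then $k\in K$. So Lemma 7(a), applied to the sentences $\chi_0\leftrightarrow\chi_j$, gives $T\chi_0\leftrightarrow T\phi[\alpha]$. Since $\alpha$ was arbitrary, $T\phi^\forall$ holds iff $\phi$ is valid. ∎
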